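\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\title{\textbf{A Short Proof of Albertson's Conjecture}\\[0.4em]
\large Flows, generic labels, and a definite quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albertson conjectured that a graph of chromatic number at least $r$ cannot be drawn with fewer crossings than $K_r$. Cao and Mehat treated $r\le 29$, and Sadhu settled all $r$ with computer assistance. Hungerl\"ander then found a much shorter argument, based on a family of linear crossing inequalities. We give a simpler proof of those inequalities and deduce the conjecture for every $r$.

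The inequalities come from evaluating polynomials at pairs of crossing edges, and the main difficulty is the kernel of this evaluation. We show that the kernel is zero when the vertices are labeled by indeterminates: moving one label isolates a quadratic form at one vertex, and that form is definite. The conjecture then follows from an edge bound for critical graphs when $r\ge7$, and from the Four Color Theorem when $r=5,6$.
\end{abstract}

\section{Introduction and main result}
All graphs here are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, and $\crn(G)$ for the least number of crossings in a plane drawing of $G$. Albertson proposed that
\begin{equation}\label{eq:albertson}
\chi(G)\ge r\quad\Longrightarrow\quad\crn(G)\ge\crn(K_r).
\end{equation}
The case $r=5$ is equivalent to the Four Color Theorem, and $r=6$ is due to Oporowski and Zhao~\cite{OZ}. The known range grew to $r\le12$ with Albertson, Cranston, and Fox~\cite{ACF}, to $16$ with Bar\'at and T\'oth~\cite{BT}, to $18$ with Ackerman~\cite{Ackerman}, to $24$ with Cranston~\cite{Cranston}, and to $29$ with Cao and Mehat~\cite{CM}. Sadhu~\cite{Sadhu} covered every $r\ge19$, using a computer-checked certificate.

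The closest work to ours is that of Hungerl\"ander~\cite{Hung}. He extended OpenAI's algebraic proof of the Harary--Hill conjecture~\cite{OpenAI} to arbitrary graphs and obtained the inequality stated below as Theorem~\ref{thm:linear}. From it he derived~\eqref{eq:albertson} for $r\ge18$, and for $r\ge9$ with the help of a theorem of Dirac. The following statement is therefore known, and our contribution is its proof.

\begin{theorem}[Main theorem]\label{thm:main}
Let $r$ be a positive integer. Every graph $G$ with $\chi(G)\ge r$ has $\crn(G)\ge\crn(K_r)$. In particular, \eqref{eq:albertson} holds for $1\le r\le29$.
\end{theorem}

Hill's drawing~\cite{HH} shows that $\crn(K_r)\le Z(r)$, where
\begin{equation}\label{eq:hill}
Z(2s+1)=\frac{s^2(s-1)^2}{4},\qquad Z(2s)=\frac{s(s-1)^2(s-2)}{4}.
\end{equation}
Apart from this and standard facts about drawings, we quote only two coloring results, Theorems~\ref{thm:4ct} and~\ref{thm:excess}. In particular, Theorem~\ref{thm:linear} is proved in full. We need no sampling, immersions, or matching theory, and no case distinction on the order of $G$.

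Much of the framework is borrowed. The intersection identity of Lemma~\ref{lem:crossings}, the orthogonality argument of Lemma~\ref{lem:rank}, and the idea of descent by division come from~\cite{OpenAI}. Their adaptation to general graphs, including the space $W$ and its dimension count, comes from~\cite{Hung}, as does the application to critical graphs. In~\cite{Hung} the vertex labels are fixed real numbers and the evaluation map may have a kernel. Most of the work there goes into bounding that kernel by the nontrivial motions of a bar framework, using potentials in the angles at each vertex, two interpolation lemmas, and a nested induction \cite[Lemmas~8, 9, and~12]{Hung}. The new ingredients here, Lemma~\ref{lem:definite} and the perturbation in Lemma~\ref{lem:vanishing}, replace that analysis. They show that for generic labels there is no kernel. This use of genericity is in the spirit of Gluck's rigidity theorem~\cite{Gluck} and of the anisotropy method of Papadakis and Petrotou~\cite{PP}, although neither result is needed.

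\section{Preliminaries}
\subsection{Colorings, critical graphs, and subdivisions}
Call a graph \emph{$r$-critical} if it has chromatic number $r$ and all its proper subgraphs are $(r-1)$-colorable. If $\chi(G)\ge r$, then a minimal subgraph of $G$ that is not $(r-1)$-colorable is $r$-critical. Passing to a subgraph cannot raise the crossing number, and subdividing edges does not change it.

\begin{theorem}[Four Color Theorem~\cite{AH,RSST}]\label{thm:4ct}
Every planar graph is $4$-colorable.
\end{theorem}

\begin{theorem}[Kostochka--Stiebitz; Bar\'at--T\'oth]\label{thm:excess}
For $r\ge4$, an $r$-critical graph with $n$ vertices, $m$ edges, and no subdivision of $K_r$ satisfies
\[
2m\ge(r-1)n+2r-6.
\]
\end{theorem}
This is the edge bound of~\cite{KS} in the form given in \cite[Corollary~7]{BT}.

\subsection{Drawings, flows, and signed crossings}\label{sec:drawings}
Fix a drawing of a graph $G$, with vertex set $V$, that has $\crn(G)$ crossings. As usual, we take the edges to be simple polygonal curves such that adjacent edges do not cross, two edges cross at most once, and no three cross at one point.

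An \emph{arc} $uv$ is an edge directed from $u$ to $v$. Give each edge a reference direction, and let $X$ be the set of ordered pairs $(e,f)$ of reference arcs that cross. Thus $|X|=2\crn(G)$. For $(e,f)\in X$, put $\sigma(e,f)=1$ if $f$ passes from the right side of $e$ to the left side, and $\sigma(e,f)=-1$ otherwise. List the arcs leaving each vertex $v$ in counterclockwise order as $e^v_1,\dots,e^v_{d(v)}$.

A \emph{flow} is a real function $\alpha$ on the arcs with $\alpha(uv)=-\alpha(vu)$ and $\sum_{u\in N(v)}\alpha(vu)=0$ for every $v$. A \emph{double flow} is a function $\Phi(e,f)$ of two arcs that is a flow in each argument when the other is fixed. The next identity is \cite[Lemma~2.1]{OpenAI}; for another proof using the faces of the drawing, see Balko~\cite{Balko}.

\begin{lemma}[Intersection identity]\label{lem:crossings}
Every double flow $\Phi$ satisfies
\begin{equation}\label{eq:crossings}
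2\sum_{(e,f)\in X}\sigma(e,f)\,\Phi(e,f)
=\sum_{v\in V}\sum_{i<j}\bigl(\Phi(e^v_j,e^v_i)-\Phi(e^v_i,e^v_j)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
A rank factorization writes the matrix $\Phi$ as a sum of products $\alpha(e)\beta(f)$, with $\alpha$ in its column space and $\beta$ in its row space. We may therefore assume that $\Phi(e,f)=\alpha(e)\beta(f)$ for two flows $\alpha,\beta$.

The flow $\alpha$ is a linear combination of directed cycles. The same combination of their winding numbers is a function on the regions of the drawing that increases by $\alpha(e)$ whenever an arc $e$ is crossed from right to left. Let $h(vu)$ be the mean of its values on the two sides of $vu$, close to $v$. Walking along a reference arc $f=vu$ gives
\[
h(uv)-h(vu)=\sum_{e:\,(e,f)\in X}\sigma(e,f)\,\alpha(e).
\]
Multiplying by $2\beta(f)$ and summing over $f$, we find that the left side of~\eqref{eq:crossings} equals $-2\sum_v\sum_j h(e^v_j)\beta(e^v_j)$. Walking counterclockwise around $v$ gives
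\[
2h(e^v_j)=c_v+\sum_{i<j}\alpha(e^v_i)-\sum_{i>j}\alpha(e^v_i),
\]
where $c_v$ does not depend on $j$. Since $\sum_j\beta(e^v_j)=0$, substitution yields~\eqref{eq:crossings}.
\end{proof}

\subsection{A definite quadratic form}
For $q=0$, the following lemma is the classical fact that the kernel $|x-y|$ is conditionally negative definite.

\begin{lemma}[Definiteness]\label{lem:definite}
Let $a_1<\dots<a_d$ be real numbers. Let $P_1,\dots,P_d\in\R[y]$ have degree at most $q$ and satisfy $\sum_i a_i^jP_i=0$ for $0\le j\le q$. Unless every $P_i$ is zero,
\[
\sum_{i<j}(a_j-a_i)P_i(a_j)P_j(a_i)<0.
\]
\end{lemma}
\begin{proof}
Write $P_i(y)=\sum_\ell b_{i\ell}y^\ell=\sum_p c_{ip}(y-a_i)^p$, and define
\[
g_i(y,\lambda)=\sum_p c_{ip}(y-a_i)^p\frac{\lambda^p}{p!}
=\sum_{p\le\ell\le q}b_{i\ell}\binom{\ell}{p}a_i^{\ell-p}(y-a_i)^p\frac{\lambda^p}{p!}.
\]
In the last sum, the factor multiplying $b_{i\ell}$ is a polynomial in $a_i$ of degree at most $q$. By hypothesis $\sum_i a_i^jb_{i\ell}=0$ for $j\le q$, so $g_1+\dots+g_d=0$.

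Euler's integrals
\[
\int_0^\infty\lambda^{p+p'+1}e^{-\lambda}\,d\lambda=(p+p'+1)!,\qquad
\int_a^b\frac{(y-a)^p}{p!}\,\frac{(y-b)^{p'}}{p'!}\,dy=\frac{(b-a)^{p+1}(a-b)^{p'}}{(p+p'+1)!}
\]
show, term by term, that
\[
(a_j-a_i)P_i(a_j)P_j(a_i)=\int_{a_i}^{a_j}\!\int_0^\infty g_i\,g_j\,\lambda e^{-\lambda}\,d\lambda\,dy.
\]
Sum over $i<j$. The interval $(a_\ell,a_{\ell+1})$ is covered by the pairs with $i\le\ell<j$, and their products $g_ig_j$ add up to $(g_1+\dots+g_\ell)(g_{\ell+1}+\dots+g_d)=-(g_1+\dots+g_\ell)^2$. The sum in the statement therefore equals
\[
-\sum_{\ell=1}^{d-1}\int_{a_\ell}^{a_{\ell+1}}\!\int_0^\infty(g_1+\dots+g_\ell)^2\,\lambda e^{-\lambda}\,d\lambda\,dy.
\]
This is negative unless all the polynomials $g_1+\dots+g_\ell$ are zero. In that event every $g_i$ is zero, and hence so is every $P_i$.
\end{proof}

\section{\texorpdfstring{The cases $r=5$ and $r=6$}{The cases r=5 and r=6}}
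These two cases rest on Theorem~\ref{thm:4ct} and Euler's formula.

\begin{theorem}\label{thm:small}
The implication~\eqref{eq:albertson} holds for $r=5$ and $r=6$.
\end{theorem}
\begin{proof}
Since $Z(5)=1$, the case $r=5$ follows from Theorem~\ref{thm:4ct}. Since $Z(6)=3$, it remains to $5$-color a graph $G$ with $\crn(G)\le2$. In an optimal drawing, it is enough to find an independent set that contains one of the four endpoints of each crossing. Such a set takes one color, and the rest of $G$ is planar.

The choice is clear if there is at most one crossing, or if the two crossings have a common endpoint. Otherwise their endpoints form disjoint $4$-sets $A$ and $B$. Deleting two edges makes $G$ planar, and a planar bipartite graph on eight vertices has at most $12$ edges. So at most $14$ of the $16$ pairs in $A\times B$ are edges, and a nonadjacent pair is the required set.
\end{proof}

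\section{A linear crossing estimate}
This section contains the new proof of Hungerl\"ander's inequality \cite[Theorem~1]{Hung}.

\begin{theorem}[Hungerl\"ander]\label{thm:linear}
If $G$ has $n$ vertices and $m$ edges, and $k$ is an integer with $2\le k<n$, then
\begin{equation}\label{eq:linear}
\crn(G)\ge\binom k2\left(m-(k+1)n+\binom{k+2}2\right).
\end{equation}
\end{theorem}

We keep the drawing and the notation of Section~\ref{sec:drawings}. We shall construct a vector space whose dimension is at least the right side of~\eqref{eq:linear}, and an injective linear map on it whose rank is at most $\crn(G)$.

\subsection{Balanced families}
Label the vertices by independent indeterminates $t=(t_v)_{v\in V}$, and let $\K=\R(t)$. Let $S_j$ be the space of symmetric polynomials in $\K[x,y]$ of degree at most $j$ in each variable, so that $\dim S_j=\binom{j+2}2$.

A \emph{family} $F$ assigns to every arc $e$ a polynomial $F_e\in S_{k-2}$, with $F_{uv}=-F_{vu}$. It is \emph{balanced} if
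\begin{equation}\label{eq:balanced}
\sum_{u\in N(v)}t_u^j\,F_{vu}=0\qquad(v\in V,\ 0\le j\le k).
\end{equation}
Let $W$ be the $\K$-vector space of balanced families.

\begin{lemma}[Dimension count]\label{lem:dimension}
The dimension of $W$ is at least the right side of~\eqref{eq:linear}.
\end{lemma}
\begin{proof}
In a basis of $S_{k-2}$, the system~\eqref{eq:balanced} splits into $\binom k2$ copies of the scalar system $\sum_{u\in N(v)}t_u^jz_{vu}=0$. The latter has $(k+1)n$ equations in $m$ unknowns $z_{uv}=-z_{vu}$. For every $\varphi=\sum_j\varphi_j(x)y^j$ in $S_k$, opposite arcs cancel in the sum
\[
\sum_{v,j}\varphi_j(t_v)\sum_{u\in N(v)}t_u^jz_{vu}=\sum_v\sum_{u\in N(v)}\varphi(t_v,t_u)z_{vu}.
\]
Thus the coefficients $\varphi_j(t_v)$ form a linear relation among the equations. Since $\deg\varphi_j\le k<n$, this relation is trivial only for $\varphi=0$. The scalar system therefore has rank at most $(k+1)n-\binom{k+2}2$.
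\end{proof}

We write $F_e(t;x,y)$ to display the dependence on the labels. Call a family \emph{integral} if its coefficients lie in $\R[t]$; any real vector may then be substituted for $t$. Every member of $W$ becomes integral after multiplication by a common denominator. For a vector $a$ indexed by $V$ and an arc $e=uv$, put $a_e=(a_u,a_v)$. Finally, let
\[
R(x,y;x',y')=(x-x')(x-y')(y-x')(y-y').
\]
Then $R(t_e;t_f)=0$ exactly when $e$ and $f$ have a common endpoint.

\begin{lemma}[Two labelings]\label{lem:double}
If $F,F'\in W$ are integral and $a,b\in\R^V$, then
\begin{equation}\label{eq:double}
\Phi(e,f)=R(a_e;b_f)\,F_e(a;b_f)\,F'_f(b;a_e)
\end{equation}
is a double flow.
\end{lemma}
\begin{proof}
Fix $f$. Reversing $e$ negates the middle factor and preserves the other two. For a vertex $v$, the polynomial $Q(y)=R(a_v,y;b_f)\,F'_f(b;a_v,y)$ has degree at most $k$. Hence~\eqref{eq:balanced} gives
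\[
\sum_{u\in N(v)}\Phi(vu,f)=\sum_{u\in N(v)}Q(a_u)F_{vu}(a;b_f)=0.
\]
Exchanging $(F,a)$ with $(F',b)$ deals with the second argument.
\end{proof}

\subsection{Evaluation at the crossings}
Define a $\K$-linear map $\ev\colon W\to\K^X$ by $\ev(F)_{e,f}=F_e(t;t_f)$.

\begin{lemma}[Rank bound]\label{lem:rank}
The image of $\ev$ has dimension at most $\crn(G)$.
\end{lemma}
\begin{proof}
Crossing edges have no common endpoint, so the bilinear form
\[
\langle\xi,\eta\rangle=\sum_{(e,f)\in X}\sigma(e,f)\,R(t_e;t_f)\,\xi_{e,f}\,\eta_{f,e}
\]
on $\K^X$ is nondegenerate. Let $F,F'\in W$ be integral, and apply Lemma~\ref{lem:crossings} to~\eqref{eq:double} with $b=a$. The factor $R$ kills every term on the right of~\eqref{eq:crossings}. So the polynomial $\langle\ev F,\ev F'\rangle\in\R[t]$ vanishes at every $a\in\R^V$, and is zero. Integral families span $W$, so the image of $\ev$ lies in its own orthogonal complement. Its dimension is thus at most $|X|/2=\crn(G)$.
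\end{proof}

\subsection{Eliminating the kernel}
We now apply the same identity to two labelings that differ at a single vertex.

\begin{lemma}[Moving one label]\label{lem:vanishing}
If $F\in W$ and $\ev F=0$, then $F_{vu}(t;t_v,y)=0$ for every arc $vu$.
\end{lemma}
\begin{proof}
We may assume that $F$ is integral. Fix $v$, put $d=d(v)$, and write $e^v_i=vu_i$. Choose any $a\in\R^V$ whose entries $a_i:=a_{u_i}$ satisfy
\begin{equation}\label{eq:cone}
a_v<a_1<\dots<a_d.
\end{equation}
Put $P_i(y)=(a_i-a_v)F_{vu_i}(a;a_v,y)$. These polynomials have degree at most $k-2$, and~\eqref{eq:balanced} gives $\sum_ia_i^jP_i=0$ for $0\le j\le k-2$.

Obtain $b$ from $a$ by adding $\varepsilon$ to the entry at $v$, and let $\Phi$ be the double flow~\eqref{eq:double} with $F'=F$. Its values are polynomials in $\varepsilon$. Three kinds of terms occur in~\eqref{eq:crossings}.
\begin{itemize}
\item If $(e,f)\in X$, then both $F_e(a;b_f)$ and $F_f(b;a_e)$ vanish at $\varepsilon=0$, because $\ev F=0$. Hence $\Phi(e,f)=O(\varepsilon^2)$.
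\item If $e$ and $f$ leave a common vertex $w\ne v$, then $\Phi(e,f)$ has the factor $a_w-b_w=0$.
\item If $e=vu_i$ and $f=vu_j$, then $R(a_e;b_f)=\varepsilon(a_j-a_v)(a_i-a_v-\varepsilon)(a_i-a_j)$. Hence
\[
\Phi(e,f)=\varepsilon\,(a_i-a_j)P_i(a_j)P_j(a_i)+O(\varepsilon^2).
\]
\end{itemize}
Comparing the coefficients of $\varepsilon$ in~\eqref{eq:crossings}, we get
\[
\sum_{i<j}(a_j-a_i)P_i(a_j)P_j(a_i)=0.
\]
By Lemma~\ref{lem:definite} with $q=k-2$, every $P_i$ is zero. Thus $F_{vu_i}(a;a_v,y)=0$ for all $a$ in the nonempty open set~\eqref{eq:cone}. Being a polynomial, $F_{vu_i}(t;t_v,y)$ vanishes identically.
\end{proof}

\begin{lemma}[Injectivity]\label{lem:injective}
The map $\ev$ is injective.
\end{lemma}
\begin{proof}
Otherwise, choose a nonzero $F$ in the kernel with $\max_e\deg_xF_e$ as small as possible. Lemma~\ref{lem:vanishing}, applied to $vu$ and to $uv$, shows that $F_{vu}$ is divisible by $t_v-x$ and by $t_u-x$. By symmetry it is also divisible by $t_v-y$ and by $t_u-y$. Hence
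\[
F_e=R(t_e;x,y)\,H_e
\]
for a nonzero family $H$ of smaller degree in $x$. For $(e,f)\in X$ we have $R(t_e;t_f)\ne0$, so $H_e(t;t_f)=0$. To reach a contradiction, it remains to check that $H$ is balanced.

Fix $v$ and cancel $(t_v-x)(t_v-y)$ from~\eqref{eq:balanced}. This leaves
\[
\sum_{u\in N(v)}t_u^j(t_u-x)(t_u-y)H_{vu}=0\qquad(0\le j\le k).
\]
So the polynomials $M_j=\sum_ut_u^j(t_u-y)H_{vu}$ satisfy $M_{j+1}=xM_j$ for $0\le j\le k$, and $M_{k+1}=x^{k+1}M_0$. Since $\deg_xM_{k+1}\le k-2$, this forces $M_0=0$, and then $M_0=\dots=M_k=0$. These equations say that the polynomials $L_j=\sum_ut_u^jH_{vu}$ satisfy $L_{j+1}=yL_j$ for $0\le j\le k$. The same degree argument in $y$ gives $L_0=\dots=L_k=0$, so $H$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemmas~\ref{lem:rank} and~\ref{lem:injective} give $\crn(G)\ge\dim W$. Now apply Lemma~\ref{lem:dimension}.
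\end{proof}

\section{\texorpdfstring{The cases $r\ge7$}{The cases r >= 7}}
\begin{theorem}\label{thm:large}
The implication~\eqref{eq:albertson} holds for every $r\ge7$.
\end{theorem}
\begin{proof}
We may assume that $G$ is $r$-critical, with $n\ge r$ vertices and $m$ edges. If $G$ contains a subdivision of $K_r$, we are done. Otherwise Theorem~\ref{thm:excess} applies, and we show that $\crn(G)>Z(r)$.

Let $r=2s+1$ with $s\ge3$. Then $m-sn\ge2s-2$, so~\eqref{eq:linear} with $k=s-1$ and~\eqref{eq:hill} give
\[
\crn(G)\ge\frac{(s-1)(s-2)(s^2+5s-4)}4=Z(r)+\frac{s-1}2\bigl((2s-1)(s-3)+1\bigr)>Z(r).
\]

Let $r=2s$ with $s\ge4$. Then $2m-(2s-1)n\ge4s-6$. Divide~\eqref{eq:linear} by $\binom k2$ and add the instances $k=s-2$ and $k=s-1$:
\[
\frac{4\crn(G)}{(s-1)(s-3)}\ge2m-(2s-1)n+s^2\ge s^2+4s-6.
\]
Therefore
\[
\crn(G)\ge\frac{(s-1)(s-3)(s^2+4s-6)}4=Z(r)+\frac{s-1}2\bigl(2(s-1)(s-4)+1\bigr)>Z(r).\qedhere
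\]
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\le4$, then $K_r$ is planar and there is nothing to prove. Theorem~\ref{thm:small} covers $r=5,6$, and Theorem~\ref{thm:large} covers all larger $r$.
\end{proof}

\section*{Statement on generative AI use}
This paper, including its new argument, was produced by a large language model. The arguments given here use no computer calculation and have not been formally verified.

\end{document}
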